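\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{thmtools,thm-restate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mydef}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Quasi-alternating Montesinos links]{A short proof of the classification of quasi-alternating Montesinos links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Issa's theorem determining which Montesinos links are quasi-alternating. Its only deep input is Donaldson's diagonalisation theorem. In place of Heegaard Floer homology and singularity theory we apply the intermediate value theorem to the Jones polynomial, and in place of the combinatorics of lattice embeddings we use a Gram--Schmidt computation.
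\end{abstract}

\maketitle

\section{Introduction}

The quasi-alternating links of Ozsv\'ath and Szab\'o \cite[Definition 3.1]{OS05} are those which can be resolved into unknots, one crossing at a time, with the determinant additive at every step.

\begin{mydef}\label{def:qa}
The class of quasi-alternating links is generated from the unknot by the following rule. If the two smoothings $L_0$ and $L_1$ of some crossing in a diagram of $L$ are quasi-alternating, and $\det L=\det L_0+\det L_1$, then $L$ is quasi-alternating.
\end{mydef}

This class is closed under reflection and contains every non-split alternating link \cite[Lemma 3.2]{OS05}. Its members have positive determinant, and we will use two further properties of a quasi-alternating link $L$.
\begin{enumerate}[(i)]
\item\label{prop:jones} The Jones polynomial of $L$ has no negative real zero.
\item\label{prop:fill} The double branched cover $\Sigma(L)$ bounds smooth definite $4$-manifolds of both signs with $H_1(\,\cdot\,;\Z)=0$.
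\end{enumerate}
Property (\ref{prop:jones}) is Lemma \ref{lem:nozero} below. Property (\ref{prop:fill}) is \cite[Proof of Lemma 3.6]{OS05}, applied to $L$ and its reflection. The manifolds are built by attaching a $2$-handle at each step of the recursion, and this construction needs no Floer homology.

The quasi-alternating pretzel links were determined by Champanerkar--Kofman \cite{CK09} and Greene \cite{Gre10}. For Montesinos links, Qazaqzeh--Chbili--Qublan \cite{QCQ15} and Champanerkar--Ording \cite{CO15} showed that the conditions below are sufficient, and used Khovanov homology to exclude the range $1<e<p-1$. Issa \cite{Iss18} proved necessity in general. The purpose of this note is to give a simpler proof of the complete statement.

\begin{restatable}[Issa]{thm}{mainthm}\label{thm:main}
Let $L=M(e;t_1,\dots,t_p)$ be a Montesinos link with $p\ge1$ and every $t_i>1$, and put $r_i=1/t_i$. Then $L$ is quasi-alternating exactly when one of the following holds:
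\begin{enumerate}[(1)]
\item $e<1$;
\item $e=1$ and $r_i+r_j>1$ for some $i\ne j$;
\item $e>p-1$;
\item $e=p-1$ and $r_i+r_j<1$ for some $i\ne j$.
\end{enumerate}
\end{restatable}

With $t_i=\alpha_i/\beta_i$, the inequalities in (2) and (4) rearrange to $\frac{\alpha_i}{\alpha_i-\beta_i}>\frac{\alpha_j}{\beta_j}$ and $\frac{\alpha_i}{\alpha_i-\beta_i}<\frac{\alpha_j}{\beta_j}$, as they appear in \cite{Iss18}.

Issa also characterises these links by property (\ref{prop:fill}) together with the condition that $\Sigma(L)$ be an L-space. Our argument yields a different characterisation, with the Jones polynomial in place of Heegaard Floer homology.

\begin{restatable}{corol}{maincorol}\label{cor:main}
A Montesinos link is quasi-alternating if and only if it has properties \textup{(\ref{prop:jones})} and \textup{(\ref{prop:fill})}.
\end{restatable}

We keep the outline of Issa's proof of necessity and replace its two main steps. Reflect $L$ so that $e>\sum r_i$. The first step is to rule out $e\le p-2$. Issa shows that $\Sigma(L)$ is then not an L-space, using N\'emethi's computation of the Floer homology of plumbings \cite{Nem05} and Laufer's algorithm for rational singularities \cite{Lau72}. We observe instead that the Jones polynomial changes sign on the negative real axis (Lemma \ref{lem:zero}).

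The second step treats $e=p-1$. Following Greene \cite{Gre10}, one uses property (\ref{prop:fill}) and Donaldson's theorem to embed a star-shaped lattice primitively in $\Z^n$. Issa notes that two legs of the star must share a coordinate, and then appeals to the truncation and rigidity lemmas of Lecuona--Lisca \cite{LL11} and to a criterion of Greene on minors. Later, Issa--McCoy \cite[Section 3]{IM20} proved by a sequence of determinant estimates that $\sum r_i\le1$ for any set of legs whose first vertices share a coordinate. This is the closest earlier work to our Lemma \ref{lem:chain}, which implies their inequality. The point of our proof is that each leg has an orthogonal basis of integer vectors whose inverse squared lengths add up to $r_i$, and that a coordinate which is nonzero on the first of these vectors is nonzero on all of them.

For completeness we also prove sufficiency, by the argument of \cite{CK09,CO15} arranged as a direct induction.

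\section{Preliminaries}\label{sec:prelim}

Our conventions for Montesinos links are those of \cite{Iss18}. The rational tangle $0$ consists of two vertical arcs, and $\infty=1/0$ of two horizontal arcs. A positive half-twist of the two bottom ends changes the tangle $t$ into $t+1$, and a quarter turn changes $t$ into $-1/t$. Consequently, placing the one-crossing tangle $\pm1$ beside $t$ adds $\pm1$ to $1/t$. To form $M(e;t_1,\dots,t_p)$, join in a row $|e|$ copies of the tangle $-\operatorname{sign}(e)$ and the tangles $t_1,\dots,t_p$. Then connect the two top ends to each other, and likewise the two bottom ends.

Write $t_i=\alpha_i/\beta_i$ in lowest terms with $\alpha_i>0$, and set
\[
r_i=\frac{\beta_i}{\alpha_i},\qquad \varepsilon=e-\sum_{i=1}^p r_i .
\]
For $L=M(e;t_1,\dots,t_p)$ we have \cite[Proposition 4.1]{CO15}
\begin{equation}\label{eq:det}
\det L=\alpha_1\cdots\alpha_p\,|\varepsilon| .
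\end{equation}
If $p\le2$ then $L$ is a rational link, so it is non-split alternating whenever $\varepsilon\neq0$. Every Montesinos link has a \emph{standard form}, in which all $t_i>1$. Reflection acts on standard forms by
\begin{equation}\label{eq:mirror}
(e,\ r_i,\ \varepsilon)\longmapsto(p-e,\ 1-r_i,\ -\varepsilon).
\end{equation}

A rational number $t>1$ has a continued fraction expansion
\[
t=[a_1,\dots,a_h]=a_1-1/[a_2,\dots,a_h]
\]
with integers $a_j\ge2$. Let $d_0=0$, $d_1=1$ and $d_{j+1}=a_jd_j-d_{j-1}$; this sequence is strictly increasing. If $c_j$ obeys the same recursion with $c_0=-1$ and $c_1=0$, then $c_{j+1}d_j-c_jd_{j+1}=1$ and $d_{h+1}/c_{h+1}=t$. Summing the differences $c_{j+1}/d_{j+1}-c_j/d_j$ gives the classical identity
\begin{equation}\label{eq:telescope}
\sum_{j=1}^h\frac1{d_jd_{j+1}}=\frac1t .
\end{equation}
A \emph{chain for $t$} is a sequence of lattice vectors $v_1,\dots,v_h$ with $v_j\cdot v_j=a_j$, $v_j\cdot v_{j+1}=-1$, and $v_j\cdot v_k=0$ for $|j-k|>1$.

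For $L$ in standard form, $\Sigma(L)$ is, up to orientation, the boundary of a simply connected star-shaped plumbing $X$. The lattice $H_2(X)$ has a basis consisting of a central vector $v$ with $v\cdot v=e$ and $p$ mutually orthogonal \emph{legs}, the $i$th of which is a chain for $t_i$. The vector $v$ pairs to $-1$ with the first vector of each leg and to $0$ with the others. If $\varepsilon>0$ then $X$ is positive definite \cite[Theorem 5.2]{NR78}. We use Donaldson's theorem \cite{Don87} in the following form: if $Z$ is a closed smooth positive definite $4$-manifold with $H_1(Z)=0$, then $H_2(Z)$ is isometric to the standard lattice $\Z^n$.

Finally, the Kauffman bracket $\br{L}\in\Z[A^{\pm1}]$ of a diagram \cite{Kau87} is $1$ on a circle, is multiplied by $\delta=-A^2-A^{-2}$ when a disjoint circle is added, and satisfies $\br{L}=A\br{L_0}+A^{-1}\br{L_1}$ for the suitably ordered smoothings of a crossing. Up to a factor $\pm A^k$ it is the Jones polynomial evaluated at $A^{-4}$. Thus, for $\zeta=\exp(\pi\sqrt{-1}/4)$, we have $|\br{L}(\zeta)|=\det L$, and property (\ref{prop:jones}) says that $\br{L}(\lambda\zeta)\ne0$ for all $\lambda>0$. Neither of these statements is affected by interchanging $A$ and $A^{-1}$. We may therefore choose the convention in which the tangle $1$ has bracket $A\br{0}+A^{-1}\br{\infty}$.

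\section{Results}

We begin with property (\ref{prop:jones}). It is a known consequence of Khovanov thinness \cite{MO08}, and the absence of cancellation behind it is noted in \cite[Lemma 3.3]{QAC23}. The triangle inequality is enough to prove it.

\begin{lemma}\label{lem:nozero}
The Jones polynomial of a quasi-alternating link $L$ has no negative real zero.
\end{lemma}

\begin{proof}
Write $\br{L}=\sum b_kA^k$ and $\|L\|=\sum|b_k|$, which does not depend on the diagram. The skein relation gives $\|L\|\le\|L_0\|+\|L_1\|$. By induction along Definition \ref{def:qa},
\[
\sum|b_k|\le\det L=\Big|\sum b_k\zeta^k\Big| .
\]
Hence the nonzero terms $b_k\zeta^k$ all have the same argument. So do the nonzero terms $b_k(\lambda\zeta)^k$ for any $\lambda>0$, and their sum cannot vanish.
\end{proof}

The functions $[t]_q$ in the next proof are the $q$-rationals of Morier-Genoud and Ovsienko \cite{MO20}, who relate them to the Jones polynomials of rational links. We derive the little that we need about them. The rule for the bracket of a row of tangles is standard.

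\begin{lemma}\label{lem:zero}
Let $L=M(e;t_1,\dots,t_p)$ be in standard form, with $\varepsilon>0$ and $e\le p-2$. Then the Jones polynomial of $L$ has a negative real zero.
\end{lemma}

\begin{proof}
Put $q=-A^{-4}$. Write the bracket of the tangle $t$ as $f\br{\infty}+g\br{0}$, and let $[t]_q=A^2f/g$. A positive half-twist at the bottom sends $(f,g)$ to $(-A^{-3}f+A^{-1}g,\,Ag)$, and a quarter turn exchanges $f$ and $g$. Therefore
\[
[0]_q=0,\qquad [t+1]_q=q[t]_q+1,\qquad [-1/t]_q=-\frac1{q[t]_q}.
\]
For an integer $a\ge2$ and a rational $s>1$ this gives
\[
[a]_q=1+q+\dots+q^{a-1},\qquad
[a-1/s]_q=1+q+\dots+q^{a-2}+q^{a-1}\Big(1-\frac1{[s]_q}\Big).
\]
By induction on the length of the continued fraction, for every $t>1$ the rational function $[t]_q$ is finite and at least $1$ for $0\le q\le1$. It equals $1$ at $q=0$ and $t$ at $q=1$.

When tangles are joined in a row, $\br{\infty}$ is the identity and $\br{0}\br{0}=\delta\br{0}$. Hence both $f$ and $f+\delta g$ are multiplicative. For a single tangle $t$ their ratio is
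\[
\frac{f+\delta g}{f}=1+\frac{q^{-1}-1}{[t]_q},
\]
which equals $q$ when $t=-1$. Since $\varepsilon>0$ we have $e>0$, so the row defining $L$ consists of $e$ tangles $-1$ and the tangles $t_i$. Let $F\br{\infty}+G\br{0}$ be its bracket. Closing up gives $\br{L}=\delta F+G$, and $\delta^2-1=1-q-q^{-1}$. It follows that
\[
\delta\br{L}=(F+\delta G)+(\delta^2-1)F=F\,q^{e-p}\,P(q),
\]
where
\[
P(q)=\prod_{i=1}^p\Big(q+\frac{1-q}{[t_i]_q}\Big)-q^{p-e-1}(1-q+q^2).
\]
As $p-e-1\ge1$, the function $P$ is smooth on $[0,1]$, and
\[
P(0)=1,\qquad P(1)=0,\qquad P'(1)=\sum_{i=1}^p(1-r_i)-(p-e)=\varepsilon>0 .
\]
So $P$ is negative just to the left of $1$, and has a zero $q_0\in(0,1)$. At $A=q_0^{-1/4}\zeta$ we have $q=q_0$ and $\delta^2=-(1-q_0)^2/q_0\ne0$. Since $F$ is a Laurent polynomial in $A$, the bracket $\br{L}$ vanishes there.
\end{proof}

The following lemma is all that we need to know about chains in $\Z^n$.

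\begin{lemma}\label{lem:chain}
Let $v_1,\dots,v_h\in\Z^n$ be a chain for $t>1$, and let $u\in\Z^n$ be a unit vector with $u\cdot v_1\ne0$. Then the orthogonal projection of $u$ to the real span of the chain has squared length at least $1/t$.
\end{lemma}

\begin{proof}
With $d_j$ as in Section \ref{sec:prelim}, set $x_j=d_1v_1+\dots+d_jv_j$. The recursion for the $d_j$ gives $x_j\cdot v_k=0$ for $k<j$ and $x_j\cdot v_j=d_{j+1}$. Thus $x_1,\dots,x_h$ is an orthogonal basis of the span, with $x_j\cdot x_j=d_jd_{j+1}$.

We claim that $u\cdot x_j\ne0$ for all $j$. This holds for $x_1=v_1$. Suppose that $u\cdot x_j\ne0$ but $u\cdot x_{j+1}=0$. Then $u\cdot x_j=-d_{j+1}(u\cdot v_{j+1})$ is a nonzero multiple of $d_{j+1}$, and so
\[
d_{j+1}^2\le(u\cdot x_j)^2\le x_j\cdot x_j=d_jd_{j+1}.
\]
This contradicts $d_j<d_{j+1}$ and proves the claim. By \eqref{eq:telescope}, the projection has squared length
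\[
\sum_{j=1}^h\frac{(u\cdot x_j)^2}{x_j\cdot x_j}\ \ge\ \sum_{j=1}^h\frac1{d_jd_{j+1}}=\frac1t .\qedhere
\]
\end{proof}

In the next proof, the primitive embedding is Greene's idea \cite{Gre10} and the pigeonhole step is Issa's \cite{Iss18}.

\begin{lemma}\label{lem:pair}
Let $L=M(e;t_1,\dots,t_p)$ be in standard form, with $\varepsilon>0$ and $e=p-1$. If $L$ has property \textup{(\ref{prop:fill})}, then $r_i+r_j<1$ for some $i\ne j$.
\end{lemma}

\begin{proof}
Let $X$ be the positive definite plumbing of Section \ref{sec:prelim}. Property (\ref{prop:fill}) provides a positive definite $W$ with $\partial W=-\partial X$ and $H_1(W)=0$. As $\partial X$ is a rational homology sphere, $Z=X\cup W$ is positive definite. Also $H_1(Z)=0$, so Donaldson's theorem gives an isometric inclusion $H_2(X)\subset H_2(Z)=\Z^n$. The quotient $\Z^n/H_2(X)$ is torsion-free, because it injects into $H_2(Z,X)\cong H^2(W)$ and $H_1(W)=0$.

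The central vector $v$ has square $p-1$, so at most $p-1$ of its coordinates are nonzero. Each of the $p$ legs begins with a vector that pairs nontrivially with $v$, and is therefore nonzero in one of these coordinates. Hence some coordinate vector $u$ pairs nontrivially with the first vectors of two different legs, say the $i$th and the $j$th. Let $u'$ and $u''$ be the projections of $u$ to the real spans of these legs. The spans are orthogonal, so Lemma \ref{lem:chain} gives
\[
r_i+r_j\le|u'|^2+|u''|^2\le|u|^2=1 .
\]
Suppose that $r_i+r_j=1$. Then $u=u'+u''$ is an integer vector in the real span of $H_2(X)$. It lies in $H_2(X)$, since the quotient is torsion-free. The two legs are part of a basis of $H_2(X)$, so $u'$ and $u''$ are integer vectors. Both are nonzero, which contradicts $|u'|^2+|u''|^2=1$.
\end{proof}

The last lemma supplies the quasi-alternating links of \cite{QCQ15,CO15}.

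\begin{lemma}\label{lem:suff}
Let $L=M(e;t_1,\dots,t_p)$ be in standard form, with $r_i+r_j>e$ for some $i\ne j$. Then $L$ is quasi-alternating.
\end{lemma}

\begin{proof}
We use induction on $p$. If $p=2$ then $L$ is non-split alternating, because $\varepsilon<0$. Otherwise choose $k\ne i,j$. For coprime $\alpha,\beta\ge0$, let $L(\alpha,\beta)$ be the result of replacing $t_k$ by $\alpha/\beta$. The link $L(1,0)$ is $L$ with $t_k$ deleted, and is quasi-alternating by induction. The link $L(0,1)$ is a connected sum of rational links with determinants $\alpha_l$, $l\ne k$. It is non-split alternating, and hence quasi-alternating. Together with \eqref{eq:det} and the inequality $\sum_{l\ne k}r_l>e$, this description gives
\[
\det L(\alpha,\beta)=\Big(\alpha\Big(\sum_{l\ne k}r_l-e\Big)+\beta\Big)\prod_{l\ne k}\alpha_l ,
\]
which is linear in $(\alpha,\beta)$.

Now let $\alpha,\beta>0$. By the Euclidean algorithm, the tangle $\alpha/\beta$ is built from the single crossing $1/1$ by adding twists at the bottom and at the side. These act by the linear maps $(\alpha,\beta)\mapsto(\alpha+\beta,\beta)$ and $(\alpha,\beta)\mapsto(\alpha,\alpha+\beta)$. The initial crossing has smoothings $1/0$ and $0/1$. Smoothing it in $L(\alpha,\beta)$ therefore produces links $L(\alpha',\beta')$ and $L(\alpha'',\beta'')$ with $(\alpha',\beta')+(\alpha'',\beta'')=(\alpha,\beta)$. Their determinants add up to $\det L(\alpha,\beta)$, so every $L(\alpha,\beta)$ is quasi-alternating, by induction on $\alpha+\beta$.
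\end{proof}

\mainthm*

\begin{proof}
By \eqref{eq:mirror}, reflection exchanges (1) with (3) and (2) with (4). In proving sufficiency we may therefore assume (1) or (2). If $p=1$ then $L$ is a rational link with $\varepsilon\ne0$, so it is quasi-alternating. If $p\ge2$ then Lemma \ref{lem:suff} applies.

Conversely, let $L$ be quasi-alternating, so that it has properties (\ref{prop:jones}) and (\ref{prop:fill}). Since $\det L\ne0$, we may reflect $L$ to arrange that $\varepsilon>0$. Property (\ref{prop:jones}) and Lemma \ref{lem:zero} give $e\ge p-1$. If $e>p-1$ then (3) holds. If $e=p-1$ then (4) holds, by Lemma \ref{lem:pair}.
\end{proof}

\maincorol*

\begin{proof}
Quasi-alternating links have both properties. Both are preserved by reflection, and (\ref{prop:jones}) implies $\det L\ne0$. The second paragraph of the preceding proof thus applies to any Montesinos link with these properties. Such a link satisfies one of (1)--(4), and so is quasi-alternating.
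\end{proof}

\end{document}
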